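\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Open Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}{Example}[section]

\newcommand{\D}{{\rm D}}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathfrak M}
\newcommand{\F}{\mathfrak F}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fS}{\mathfrak S}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fv}{\mathfrak v}
\newcommand{\w}{\mathfrak w}
\DeclareMathOperator{\lm}{lm}
\DeclareMathOperator{\supp}{supp}

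\title{$\D$-Invariant Operators on Transseries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Loeb's classification of the operators which commute with the derivative from the iterated logarithmic algebra to the whole field $\T$ of logarithmic-exponential transseries, and we remove its hypothesis of continuity.

We enlarge the harmonic logarithms to a pseudobasis of $\T$ in which the derivative has Jordan form. With its help we determine all strongly linear operators which commute with the derivative. The center of this algebra is a product of power series rings, one for each real number, and one field of Laurent series at infinity. Every regular linear operator which commutes with the derivative lies in this center. So does every map, linear or not, which commutes with the whole algebra.

Finally, we treat shift-invariant operators. On $\T$ they form a different class, and their center has two factors at infinity.
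\end{abstract}

\tableofcontents

\section{Introduction}

A linear operator on polynomials which commutes with the derivative $\D$ is a formal power series in $\D$. The Umbral Calculus \cite{RR} rests on this fact, and each enlargement of its domain has needed a new version of it. Loeb and Rota \cite{LR} admitted $\log x$. Loeb \cite{L} then admitted all iterated logarithms and real exponents. He divided the resulting algebra $\mathcal I$ into levels spanned by harmonic logarithms, and called an operator regular if it commutes with the elementary maps from one level to another. His classification theorem says that a continuous, linear, regular, $\D$-invariant operator is a power series in $\D$ if it acts on $\mathcal I$, and an Artinian series in $\D$ if it acts on the positive part $\mathcal I^+$. He described the $\D$-invariant operators which need not be regular as the closure of a certain span.

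The algebra $\mathcal I$ contains no exponentials. It is a small subfield of the field $\T$ of transseries, introduced by Dahn and G\"oring \cite{DG} and by \'Ecalle \cite{E}; see \cite{DMM,ADH}. There the role of continuity is played by strong linearity, the preservation of infinite sums. Aschenbrenner, van den Dries and van der Hoeven \cite{ADH2} have recently determined the strongly linear \emph{field automorphisms} of the real transseries which commute with $\D$. We know of no earlier classification of the linear operators which do so.

This article gives that classification. It goes beyond \cite{L} in four ways.

First, the domain is all of $\T$, and the answer changes. The ring $\C[[\D]]$ is replaced by
\begin{equation}\label{ring}
\Lambda=\prod_{\mu\in\R}\C[[\D-\mu]]\ \times\ \C((\D^{-1})).
\end{equation}
The factor indexed by $\mu$ acts on the monomials $e^{\mu x+o(x)}$, and the last factor acts on all the others.

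Second, the hypotheses are weaker. Every linear, regular, $\D$-invariant operator belongs to $\Lambda$, with no continuity assumed (Theorem~\ref{main}). Continuity turns out to be redundant on Loeb's own $\mathcal I^+$ as well (Corollary~\ref{loeb}). Regularity depends on a basis, but it can be replaced by a condition which does not, and then even linearity need not be assumed.

Third, for operators which are not regular we say exactly which families of coefficients occur (Theorem~\ref{all} and Corollary~\ref{allT}).

Fourth, commuting with the derivative and commuting with the shifts are equivalent in Loeb's discrete theory, but on $\T$ neither implies the other. We find the center in the second case too (Theorem~\ref{shift}).

All of this depends on a pseudobasis of $\T$ adapted to the derivative and to the shifts at once (Theorem~\ref{basis}). Its logarithmic part is Loeb's. The summability lemma we use is van der Hoeven's \cite{H1}; its form for several operators is in \cite{BKKPS}. Our blocks are a variant of the usual splitting of a transmonomial into steep and flat factors \cite{H2}. The idea that $\D-\mu$ and $\D^{-1}$ should serve as local coordinates is familiar from the local Fourier transform of formal connections \cite{BE}, though we use no result of that theory.

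\subsection{Discrete and Continuous}

As in \cite{L} there are two theories, and we treat them together. The letter $A$ denotes the group of permitted orders of differentiation.
\begin{description}
\item[Discrete] $A=\Z$. Operators are required to commute with $\D$.
\item[Continuous] $A=\R$. Operators are required to commute with the fractional derivatives also.
\end{description}
The field $\T$ is the same in both, and its monomials have real exponents. The distinction first matters in Section~\ref{opsec}.

\section{Transseries}

In this section we fix notation and cut $\T$ into blocks on which the derivative is easy to describe.

\subsection{Summation}

Put $\ell_0=x$ and $\ell_{j+1}=\log\ell_j$. Let $\M$ be the group of transmonomials, ordered by the relation $\prec$ of dominance at $+\infty$. A set of monomials is \emph{well-based} if it contains no infinite strictly increasing sequence. A series is \emph{purely large} if all its monomials are $\succ1$. The group $\M$ is the union of the \emph{stages}
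\[
\M_{d,0}=\ell_0^{\R}\cdots\ell_d^{\R},\qquad
\M_{d,k+1}=\{\ell e^L\},
\]
where $\ell\in\M_{d,0}$ and $L$ runs over the real purely large series with well-based support in $\M_{d,k}$. Each stage is a group closed under real powers. Induction on $k$ gives
\begin{equation}\label{updown}
\M_{d,k}\circ\log\subseteq\M_{d+1,k},\qquad \M_{d+1,k}\circ\exp\subseteq\M_{d,k+1}.
\end{equation}
So the stages are cofinal with the groups $\M_{0,k}\circ\ell_d$ used in \cite{DMM}.

A well-based subset of a stage is \emph{admissible}. The field $\T$ consists of the series $\sum c_\m\m$ with \emph{complex} coefficients and admissible support. Those supported in a set $\fS$ form the subspace $\T(\fS)$. We write $\lm f$ for the leading monomial, and compare series by their leading monomials. Also $f\sim g$ means $f-g\prec g$, and $f^\dagger=f'/f$.

A family of series is \emph{summable} if the union of the supports is admissible and each monomial occurs in only finitely many members. A linear map is \emph{strong} if it takes summable families to summable families and preserves their sums. It \emph{preserves stages} if the image of a series supported in a stage is supported in that stage.

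We use the following known facts. For the first three see \cite{DMM} and \cite[Appendix A]{ADH}. The fourth is a case of the Taylor theorem of \cite{BM}.
\begin{description}
\item[(F1)] The logarithm is an isomorphism from the ordered group $\M$ onto the additive group of real purely large series. If $\m\succ1$ then $\log\m\prec\m$.
\item[(F2)] $\D$ is a strong derivation with kernel $\C$, and $\m^\dagger=(\log\m)'$. If $f\prec g$ and $\lm g\ne1$, then $f'\prec g'$.
\item[(F3)] The substitutions of $\log x$, of $e^x$, and of $x+z$ ($z\in\R$) for $x$ are strong field automorphisms. They respect dominance, signs and exponentials, and obey the chain rule. The last is the \emph{shift} $E^z$, and $E^yE^z=E^{y+z}$.
\item[(F4)] If $\m^\dagger\prec1$ for all $\m\in\supp f$, then $E^zf=\sum_{k\ge0}z^k\D^kf/k!$.
\end{description}
Induction on $k$ shows that $\D$ and $E^z$ preserve stages.

\begin{lem}[Matrix Criterion]\label{matrix}
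A matrix $(c_{\n\m})$, indexed by sets of monomials, defines a strong map $\m\mapsto\sum_\n c_{\n\m}\n$ if and only if the following holds. Whenever $(\n_i,\m_i)_{i\ge0}$ are distinct positions of nonzero entries and $\m_0\succeq\m_1\succeq\cdots$ lie in one stage, the $\n_i$ lie in one stage and do not satisfy $\n_0\preceq\n_1\preceq\cdots$.
\end{lem}

\begin{proof}
The map exists exactly when, for each admissible $\fA$, the terms $c_{\n\m}\n$ with $\m\in\fA$ form a summable family; this is \cite[Proposition 3.5]{H1}, applied to each $\T(\fA)$. The stated condition is a rewording, since every sequence of monomials has a monotone subsequence.
\end{proof}

In particular, strong maps can be \emph{glued}. Suppose that $\M$ is partitioned into convex sets, and that on each we are given a strong map whose rows and columns lie in that set. Suppose that each stage is sent by all these maps into one common stage. Then together they define a strong map. Indeed, if the columns $\m_i$ decrease and the rows $\n_i$ increase, all of them lie in the same convex set.

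A strong operator $\varepsilon$ on $\T(\fS)$ is \emph{contracting} if it preserves stages and $\varepsilon\m\prec\m$ for all $\m\in\fS$. The next lemma is from \cite{H1,BKKPS}. We include a short proof.

\begin{lem}[Summability]\label{words}
Let $\varepsilon_1,\dots,\varepsilon_r$ be contracting operators on $\T(\fS)$, and let $\fA\subseteq\fS$ be admissible. Then the family $(W\m)$, where $\m\in\fA$ and $W$ runs over the words in the $\varepsilon_j$, is summable.
\end{lem}

\begin{proof}
Call $\n$ a successor of $\m$ if it occurs in some $\varepsilon_j\m$. The successors of an admissible set form an admissible set, and a monomial has finitely many predecessors in any admissible set. Let $\fB$ be the set of endpoints of paths which start in $\fA$. It lies in one stage. Let $\fB_0$ consist of those $\m\in\fB$ for which $\{\n\in\fB:\n\succeq\m\}$ is well-based. Then $\fB_0$ is well-based, and so is the union $\mathfrak C$ of $\fA$ and the successors of $\fB_0$.

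Suppose $\fB\ne\fB_0$. On a path which ends outside $\fB_0$, the first vertex outside $\fB_0$ belongs to $\mathfrak C$ and is $\succeq$ the endpoint. So the largest element of $\mathfrak C\setminus\fB_0$ is the largest element of $\fB\setminus\fB_0$. Everything above it in $\fB$ lies in $\fB_0$. Hence it lies in $\fB_0$ itself, a contradiction.

Thus $\fB$ is well-based. The paths ending at a given monomial, read backwards, form a finitely branching tree with no infinite branch. By K\"onig's lemma there are finitely many of them. So the monomial occurs in finitely many $W\m$.
\end{proof}

Consequently, contracting operators may be substituted into any power series in finitely many noncommuting variables. The result is strong, and substitution respects sums and products. In particular $1+\varepsilon$ has the strong inverse $\sum(-\varepsilon)^k$.

A family $(h_\m)_{\m\in\fS}$ is a \emph{pseudobasis} of a subspace $V$ if $\m\mapsto h_\m$ extends to a strong bijection $\T(\fS)\to V$ with a strong inverse.

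\begin{cor}\label{triangular}
Let $\varepsilon_1,\dots,\varepsilon_r$ be as above. For each $\m\in\fS$ let $F_\m$ be any noncommutative power series with nonzero constant term. Then the series $F_\m(\varepsilon_1,\dots,\varepsilon_r)\m$ form a pseudobasis of $\T(\fS)$. The change of basis and its inverse preserve stages.
\end{cor}

\begin{proof}
Divide by the constant terms. By Lemma~\ref{words} the change of basis is then $1+\varepsilon$ with $\varepsilon$ contracting.
\end{proof}

\subsection{Blocks}

A monomial $\m$ has \emph{type} $\mu\in\R$ if $\log\m-\mu x\prec x$. It has type $+\infty$ or $-\infty$ if $\log\m\succ x$, according to the sign of $\log\m$. The monomials of type $\mu$ form a convex set $\M_\mu$, and we put $\T_\mu=\T(\M_\mu)$. We also put $\T_\infty=\T_{+\infty}\oplus\T_{-\infty}$.

\begin{defn}[Block]
For a monomial $\fg\succeq x$, let $\F(\fg)$ be the convex subgroup $\{\n:\log\n\preceq\log\fg\}$. For any monomial $\m$ put $\fg(\m)=\max(x,\lm\log\m)$, with $\fg(1)=x$. The \emph{block} of $\m$ is $\m\F(\fg(\m))$.
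\end{defn}

Since $\log\fg\prec\fg$, both $\fg(\m)$ and the type are constant on a block. So the blocks partition $\M$ into convex sets. Each $\F(\fg)$ is a union of blocks, because $\fg(\n)\preceq\fg$ for its elements. We call $\F(x)$ the \emph{logarithmic block}.

Put $\sigma_z\m=\lm E^z\m$. This is an automorphism of the ordered group $\M$. It fixes $x$, and $\log\sigma_z\m-E^z\log\m\preceq1$. Hence $\fg(\sigma_z\m)=\sigma_z\fg(\m)$ and $\sigma_z\F(\fg)=\F(\sigma_z\fg)$. So $\sigma_z$ permutes the blocks.

\begin{prop}\label{blocks}
For every block $B$, the derivative maps $\T(B)$ into itself, and $E^z$ maps $\T(B)$ onto $\T(\sigma_zB)$.
\end{prop}

\begin{proof}
We show by induction on $k$ that, for $\m\in\M_{d,k}$, the series $\m'$ and $E^z\m$ are supported in the blocks of $\m$ and of $\sigma_z\m$. For $k=0$ everything lies in $\M_{d,0}\subseteq\F(x)$.

Let $\m=\ell e^L$ and $\fg=\fg(\m)$. Since $L=\log\m-\log\ell\preceq\fg$, the monomials of $L$ lie between $1$ and $\fg$. So they lie in $\F(\fg)$, which is a union of blocks. By induction $L'$ is supported in $\F(\fg)$, and $E^zL$ in $\F(\sigma_z\fg)$. Now $\m'=\m(\ell^\dagger+L')$, which gives the first claim. Write $E^zL=L_1+L_2$ with $L_1$ purely large and $L_2\preceq1$. Then $E^z\m=e^{L_1}\cdot e^{L_2}E^z\ell$ is supported in one coset of $\F(\sigma_z\fg)$, which gives the second. Surjectivity follows on replacing $z$ by $-z$.
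\end{proof}

The following notation will be used for any block $B\ne\F(x)$. Write $\fg$ for the common value of $\fg(\m)$, and $\F=\F(\fg)$. Take $\m\in B$, delete from $\log\m$ all terms $\preceq\log\fg$, and call the result $\log\fb$. The monomial $\fb$ does not depend on $\m$. It lies in every stage which meets $B$, and $B=\fb\F$. Put
\[
u=\fb^\dagger\sim c\w,\qquad c\in\R\setminus\{0\},\quad \w\in\M .
\]
By Proposition~\ref{blocks}, $u\in\T(\F)$, so $\w\in\F$. For $\n\in\F$ we have $\log\n\prec\log\fb$, and so $\n^\dagger\prec u$. Therefore
\begin{equation}\label{Dblock}
\D=c\w(1+\varepsilon)\quad\mbox{on }\T(B),\mbox{ with $\varepsilon$ contracting.}
\end{equation}
In type $0$ we have $\w\prec1$, and in infinite type $\w\succ1$. We define
\[
t=\D-\mu\ \mbox{ on }\T_\mu\quad(\mu\in\R),\qquad t=\D^{-1}\ \mbox{ on }\T_\infty .
\]
By (F2) and \eqref{Dblock}, $t$ is contracting on each of these spaces. So the ring $\Lambda$ of \eqref{ring} acts on $\T$ by strong operators. By (F4),
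\begin{equation}\label{taylor}
E^z=e^{\mu z}e^{zt}\quad\mbox{on }\T_\mu\quad(\mu\in\R).
\end{equation}

That every transseries has an antiderivative is known \cite{DMM}. We need a bound on its stage.

\begin{lem}[Integration]\label{int}
Every $f\in\T$ has a unique antiderivative $\int f$ with constant term zero. The map $\int$ is strong, and sends $\T(\M_{d,k})$ into $\T(\M_{d+1,k+d})$.
\end{lem}

\begin{proof}
Let $d=0$. By induction on $k$, every monomial $\succ1$ of $\M_{0,k}$ dominates a positive power of $x$. Hence $\M_{0,k}\cap\F(x)=x^\R$. On this set integrate term by term. On the other blocks invert \eqref{Dblock}, and glue. For general $d$, use \eqref{updown} to write $f=(g\circ\ell_d)\ell_d'$ with $g\in\T(\M_{0,k+d})$. Then $\int f=(\int g)\circ\ell_d$.
\end{proof}

\section{The Harmonic Transseries}

The goal of this section is a pseudobasis of $\T$ whose members are moved onto one another by $t$. On each block the natural candidates are the derivatives and antiderivatives of a few monomials. The difficulty is that a single transseries may involve derivatives of unbounded order, so that their summability has to be proved. Corollary~\ref{triangular} will do this, once all of them are expressed through a fixed finite list of contracting operators.

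\subsection{The Logarithmic Block}

Let $\fN=\{\n:\log\n\prec\log x\}=\M_0\circ\log$. The logarithmic block is the disjoint union of the convex sets $x^a\fN$. Substitution of $\log x$ turns $\D$ on $\T_0$ into $\vartheta=x\D$ on $\T(\fN)$. Thus $\vartheta$ is contracting. It maps $\T(\fN\setminus\{1\})$ bijectively onto $\T(\fN)$, with inverse $f\mapsto\int(f/x)$.

Let $H_a(y)$ be the Taylor series of $\Gamma(1+y)/\Gamma(1+a+y)$ at $y=0$. For $a\in\R$ and $s\in\fN$ define
\[
h_{x^as}=x^aH_a(\vartheta)s .
\]
This is Loeb's formula (see \cite{L} and \cite[\S3.1]{LR2}), applied to more monomials. For $s=\ell_1^{\alpha_1}\ell_2^{\alpha_2}\cdots$ it gives $\lambda_a^\alpha(x)/\lfloor a\rceil!$, the harmonic logarithm divided by the Roman factorial.

\begin{prop}\label{logblock}
For $\m\in\F(x)$ we have $\D h_\m=h_{\m/x}$. The series $h_{x^{-1}},h_{x^{-2}},\dots$ vanish, and the others form a pseudobasis of $\T(\F(x))$.
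\end{prop}

\begin{proof}
We have $\D(x^af)=x^{a-1}(a+\vartheta)f$ and $(a+y)H_a(y)=H_{a-1}(y)$. If $a$ is not a negative integer, $H_a$ is a unit of $\C[[y]]$, so $H_a(\vartheta)$ has a strong inverse. If $a$ is a negative integer, $H_a$ is $y$ times a unit. Then $H_a(\vartheta)$ kills $1$, and maps $\T(\fN\setminus\{1\})$ onto $\T(\fN)$ with a strong inverse. Lemma~\ref{int} bounds the stages uniformly in $a$, so we may glue.
\end{proof}

\subsection{Fractional Derivatives}

Let $B\ne\F(x)$ be a block of type $0$ or $\pm\infty$. Let $\eta$ be multiplication by $\w^\dagger/c\w$, a contracting operator on $\T(B)$. The Leibniz rule gives
\begin{equation}\label{conj}
\w^{-b}\varepsilon\w^b=\varepsilon+b\eta\qquad(b\in\R).
\end{equation}
Hence $\D^n=(c\w)^nQ_n(\varepsilon,\eta)$ for integers $n\ge0$, where
\[
Q_0=1,\qquad Q_{n+1}(X,Y)=(1+X+nY)\,Q_n(X,Y).
\]
By induction on the length of a word, its coefficient in $Q_n$ is a polynomial in $n$. Evaluating these polynomials at a real number $a$ gives a power series $Q_a(X,Y)$ with constant term $1$.

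\begin{defn}[Fractional Derivative]
On $\T(B)$ put $\D^a=c^a\w^aQ_a(\varepsilon,\eta)$, where $c^a=|c|^ae^{\pi ia}$ if $c<0$.
\end{defn}

\begin{prop}\label{frac}
For all real $a,b,z$ we have $\D^a\D^b=\D^{a+b}$ and $E^z\D^a=\D^aE^z$.
\end{prop}

\begin{proof}
\textbf{(Group Law)} The identity $Q_{a+b}(X,Y)=Q_a(X+bY,Y)Q_b(X,Y)$ holds for nonnegative integers $a,b$. Its coefficients are polynomials in $a$ and $b$, so it always holds. Now use \eqref{conj}.

\textbf{(Shifts)} Mark the data of the block $\sigma_zB$ with a subscript $1$. By \eqref{Dblock}, $E^zu=(E^z\fb)^\dagger\sim c_1\w_1$. So $c$ and $c_1$ have the same sign, and $E^z(c^a\w^a)=c_1^a\w_1^a(1+\rho)^a$ for a fixed $\rho\prec1$. Hence, for $f\in\T(B)$,
\[
(c_1^a\w_1^a)^{-1}(E^z\D^a-\D^aE^z)f=(1+\rho)^aE^zQ_a(\varepsilon,\eta)f-Q_a(\varepsilon_1,\eta_1)E^zf .
\]
By Lemma~\ref{words}, the right side is a combination of the members of a summable family which does not depend on $a$, with coefficients polynomial in $a$. So the coefficient of each monomial is a polynomial in $a$. It vanishes for $a=0,1,2,\dots$, and hence identically.
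\end{proof}

\subsection{Shifts}

In infinite type the Taylor series for $E^z$ is not summable. We show instead that a shift moves a monomial further than any power of the derivative does.

\begin{lem}\label{far}
Let $\m$ have infinite type, let $z\ne0$, and put $L=\log\m$ and $\Delta=E^zL-L$. Then $\Delta$ has the sign of $zL$. If $\fg$ has type $0$ then $\Delta\sim zu$, and otherwise $\Delta\succeq L$. In both cases $\Delta\succ\log\w$.
\end{lem}

\begin{proof}
The last claim follows from the others, since $u\succ\log\w$ and $L\succ\log\fg\succeq\log\w$. We prove the others by induction on $k$, where $\m\in\M_{d,k}$. Here $k\ge1$, and $\fg=\lm L$ lies in $\M_{d,k-1}$.

If $\fg$ has type $0$, so do all monomials of $L$, and (F4) gives $\Delta\sim zL'\sim zu$. If $\fg$ has finite type $\mu>0$, then $\Delta\sim(e^{\mu z}-1)L$ by \eqref{taylor}. If $\fg$ has type $+\infty$, then by induction $E^z\log\fg-\log\fg$ is $\succ1$ and has the sign of $z$. So $\Delta\sim E^zL\succ L$ for $z>0$, and $\Delta\sim-L$ for $z<0$.
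\end{proof}

Order $\R^2$ lexicographically. For $g=(z,a)$ and $\m$ of type $\pm\infty$, put
\[
t^g=E^{\mp z}\D^{-a}\ \mbox{ on }\T_{\pm\infty},\qquad g\cdot\m=\lm(t^g\m)=\sigma_{\mp z}(\w^{-a}\m).
\]
We identify $a\in\R$ with $(0,a)$. For $\m$ of finite type $\mu$ and $a\in\R$, put $a\cdot\m=\w^a\m$. Here, and from now on in finite type, $\w$ is taken from the block of $e^{-\mu x}\m$, with $\w=1/x$ for the logarithmic block.

These are group actions, of $\R^2$ in infinite type and of $\R$ in finite type. They preserve the order and the stages. Moreover,
\begin{equation}\label{down}
g\cdot\m\prec\m\quad\mbox{whenever }g>0 .
\end{equation}
This is clear when no shift is involved, and otherwise it follows from Lemma~\ref{far} applied to $\w^{-a}\m$. In particular the actions are free.

\begin{thm}[Harmonic Transseries]\label{basis}
The family of Proposition~\ref{logblock} extends to a family $(h_\m)_{\m\in\M}$ with the following properties.
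\begin{enumerate}
\item $h_\m$ is supported in the block of $\m$. It is zero when $\m=e^{\mu x}x^{-k}$ with $k$ a positive integer. The remaining $h_\m$ form a pseudobasis of $\T$.
\item If $\m$ has finite type $\mu$, then $\D h_\m=\mu h_\m+h_{1\cdot\m}$.
\item If $\m$ has infinite type, then $t^gh_\m=h_{g\cdot\m}$ for all $g\in\R^2$.
\end{enumerate}
\end{thm}

\begin{proof}
We construct a pseudobasis on each block.

\textbf{(Finite Type)} Let $B\ne\F(x)$ have type $0$. Choose one element $s$ in each coset of $\w^\R$ in $B$, and put
\begin{equation}\label{hdef}
h_{\w^as}=\D^as=c^aQ_a(\varepsilon-a\eta,\eta)\,(\w^as).
\end{equation}
The second equality comes from \eqref{conj}. By Corollary~\ref{triangular} this is a pseudobasis of $\T(B)$, and Property 2 follows from the group law. For the other finite types put $h_{e^{\mu x}\m}=e^{\mu x}h_\m$, where $\m\in\M_0$.

\textbf{(Blocks Moved by Every Shift)} Consider the blocks $B$ of infinite type with $\sigma_zB\ne B$ for all $z\ne0$. Choose one such block from each orbit of the $\sigma_z$. On it, \eqref{hdef} again defines a pseudobasis. For $\m$ in this block put $h_{\sigma_z\m}=E^zh_\m$. By Proposition~\ref{blocks} this is a pseudobasis of $\T(\sigma_zB)$. Property 3 follows from Proposition~\ref{frac}.

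\textbf{(Blocks Fixed by a Shift)} Let $B$ have infinite type, with $\sigma_zB=B$ for some $z\ne0$. The block of $e^{x\log x}$ is an example. In Lemma~\ref{far} we must have $\Delta\preceq\log\fg\prec L$. So $\fg$ has type $0$ and $u\preceq\log\fg$. It follows that $\F\subseteq\M_0$ and $u'\prec1$.

Write $u=u_++u_0+u_-$, with $u_+$ purely large, $u_0\in\R$ and $u_-\prec1$. Then $\fv=e^{u_+}$ lies in $\F$. The operator $\partial=\fb\D\fb^{-1}=\D-u$ is contracting on $\T(B)$. Apply (F4) to $\log\fb$ and to the elements of $\T(\F)$. We obtain, for all real $z$,
\[
E^z=e^{zu_0}\fv^z\exp\Big(zu_-+\sum_{k\ge2}\frac{z^k}{k!}u^{(k-1)}\Big)\exp(z\partial)\quad\mbox{on }\T(B).
\]
In particular $\fv=\sigma_1(\fb)/\fb$ lies in every stage which meets $B$. Regarding series as multiplication operators, we have $u^{(j+1)}=\partial u^{(j)}-u^{(j)}\partial$. Hence $E^z=e^{zu_0}\fv^zS_z(u_-,u',\partial)$, where $S_z$ is a noncommutative power series with constant term $1$.

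Choose one element $s$ in each orbit of $\R^2$ on $B$. Since the action is free, every $\m\in B$ is uniquely of the form $\w^a\fv^zs$. Put $h_\m=\D^aE^zs$. Moving the monomial factors to the right gives
\[
h_\m=c^ae^{zu_0}\,Q_a(\varepsilon-a\eta,\eta)\,S_z(u_-,u',\partial-a\w^\dagger-z\fv^\dagger)\,\m .
\]
The seven operators $\varepsilon,\eta,u_-,u',\partial,\w^\dagger,\fv^\dagger$ are contracting, and do not depend on $\m$. So Corollary~\ref{triangular} applies. Property 3 again follows from Proposition~\ref{frac}.

\textbf{(Gluing)} All these changes of basis preserve stages. So do their inverses, except on the blocks $e^{\mu x}\F(x)$, where Lemma~\ref{int} gives a bound independent of $\mu$. Hence they glue.
\end{proof}

\section{$\D$-Invariant Operators}\label{opsec}

We now determine all strong operators which commute with the derivative. We then single out the regular ones, and show that for them strong linearity is automatic.

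\subsection{Levels}

The convex hull of the orbit $A\cdot\m$ is the \emph{cell} $[\m]=\{\m\n:\log\n\preceq\log\w\}$. The cells partition $\M$, and inherit its order. Choose a monomial $\m_0$ in each cell, taking $e^{\mu x}$ and $e^{\pm x^2}$ in their own cells. The \emph{seeds} of the cell are the monomials $\m_0\w^\gamma\n$ with $\log\n\prec\log\w$, where
\begin{description}
\item[Discrete] $0\le\gamma<1$.
\item[Continuous] $\gamma=0$.
\end{description}
Each orbit of $A$ contains exactly one seed. For seeds $r,s$ of one cell,
\begin{equation}\label{lex}
a\cdot r\prec b\cdot s\quad\mbox{whenever }a>b .
\end{equation}

The seeds $e_\mu=e^{\mu x}$ are exceptional, and from now on the word ``seed'' excludes them. Let $\T^+$ consist of the series whose expansions involve no $h_\m$ with $\m\in e^{\R x}x^A$. It contains Loeb's $\mathcal I^+$. The seeds fall into \emph{sectors}: one for each finite type, and one for the two infinite types together. Each sector contains seeds $s_1,s_2,\dots$, all in one stage, such that
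\begin{equation}\label{ladder}
s_1\prec s_2\prec\cdots,\qquad g\cdot s_j\prec s_i\quad\mbox{for all $i,j$ and all }g>0 .
\end{equation}
We take $s_i=e^{\mu x}(\log x)^i$ or $s_i=e^{x^2}(\log x)^i$.

For $a\in A$ define $t^a$ on $\T^+$ by $t^ah_\m=h_{a\cdot\m}$. This agrees with the earlier uses of $t$. On $\mathcal I^+$ it is Loeb's $\D^a$. Let $R=\C((t^A))$ be the field of series $\sum c_at^a$ with well-ordered support in $A$. Since $a\cdot\m$ is strictly monotone in each argument, each element of $R$ acts on $\T^+$ as a strong operator. The \emph{level} of a seed $s$ is $Rh_s$. Every $f\in\T^+$ has a unique expansion $\sum_sf_sh_s$ with \emph{coordinates} $f_s\in R$. Letting one copy of $R$ act on each sector, we obtain a ring of strong operators
\[
\Lambda^+=\prod_{\mu\in\R\cup\{\infty\}}\C((t^A)).
\]

\begin{defn}[Elementary, Regular, $\D$-Invariant]
For seeds $r,s$ of one sector, the \emph{elementary operator} $E_{rs}$ on $\T^+$ is $f\mapsto f_sh_r$. A map is \emph{regular} if it commutes with all elementary operators.
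\begin{description}
\item[Discrete] A map of $\T$ or $\T^+$ into itself is \emph{$\D$-invariant} if it commutes with $\D$. Here $\T=\T^+\oplus P$, where $P$ consists of the series supported on the monomials $e^{\mu x}x^k$, $k=0,1,\dots$. We extend the coordinates and the $E_{rs}$ by zero on $P$. On $\T$ we also count as elementary the operators $E_{e_\mu s}$, where $s$ is $e_\mu$ or a seed of type $\mu$. They send $h_{k\cdot s}$ to $h_{k\cdot e_\mu}$ for $k\in\Z$, and kill the other $h_\m$.
\item[Continuous] A map of $\T^+$ into itself is \emph{$\D$-invariant} if it commutes with $\D$ and with every $t^a$.
\end{description}
\end{defn}

The elementary operators are strong and $\D$-invariant. Note that we have not built linearity or continuity into either definition.

\subsection{Characterization of Strong Operators}

\begin{lem}[Separation of Types]\label{sep}
A strong operator on $\T$ or $\T^+$ which commutes with $\D$ maps series in $\T_\mu$ to series in $\T_\mu$, for each $\mu\in\R\cup\{\infty\}$. A strong operator on $\T$ which commutes with some $E^z$, $z>0$, does so for each $\mu\in\R\cup\{+\infty,-\infty\}$.
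\end{lem}

\begin{proof}
Let $\phi$ be the component of the operator from type $\mu$ to type $\nu\ne\mu$. Suppose $\phi$ commutes with an operator $T$ which is contracting on $\T_\mu$ and satisfies $Tf\succeq f$ on $\T_\nu$. Then $(T^n\phi f)_{n\ge0}=(\phi T^nf)_{n\ge0}$ is summable, and its leading monomials never decrease. Hence $\phi f=0$.

For the derivative and $\mu$ finite, take $T=\D-\mu$. For the shift, take $T=E^z-e^{\mu z}$ if $\mu$ is finite, and $T=E^{\mp z}$ if $\mu=\pm\infty$. The requirements follow from \eqref{Dblock}, \eqref{taylor} and \eqref{down}.

There remains the derivative with $\mu=\infty$. On $\T_\infty$ the operator $\D-\nu$ has the contracting inverse $t(1-\nu t)^{-1}$. So the series $g_n=\phi(\D-\nu)^{-n}f$ are summable. But $g_n=(\D-\nu)g_{n+1}$ in $\T_\nu$. If $g_0\ne0$, this gives $g_0\prec g_1\prec\cdots$, which is impossible.
\end{proof}

Consider complex numbers $\theta(r,a,s)$, indexed by $a\in A$ and by pairs of seeds of one sector. Call an infinite sequence of distinct triples $(r_i,a_i,s_i)$ \emph{descending} if every $\theta(r_i,a_i,s_i)$ is nonzero, the $s_i$ lie in one stage, and $[s_0]\succeq[s_1]\succeq\cdots$.

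\begin{thm}\label{all}
The strong $\D$-invariant operators on $\T^+$ are exactly the operators
\begin{equation}\label{toeplitz}
\theta=\sum_{r,a,s}\theta(r,a,s)\,t^aE_{rs},\qquad\mbox{that is,}\qquad
\theta h_{b\cdot s}=\sum_{r,a}\theta(r,a,s)\,h_{(a+b)\cdot r},
\end{equation}
whose coefficients satisfy the following condition. In every descending sequence the $r_i$ lie in one stage, and none of these three patterns occurs:
\begin{enumerate}
\item the pairs of cells $([r_i],[s_i])$ are distinct, and $[r_0]\preceq[r_1]\preceq\cdots$;
\item $[r_i]$ and $[s_i]$ are independent of $i$, and $a_0>a_1>\cdots$;
\item $[r_i]$, $[s_i]$ and $a_i$ are independent of $i$, $s_0\succeq s_1\succeq\cdots$, and $r_0\preceq r_1\preceq\cdots$.
\end{enumerate}
The coefficients are determined by the operator.
\end{thm}

\begin{proof}
By Lemma~\ref{sep}, a strong operator is $\D$-invariant if and only if it preserves the sectors and commutes with all $t^a$, $a\in A$. This says that its matrix in the harmonic pseudobasis has the form \eqref{toeplitz}. By Theorem~\ref{basis} we may test that matrix with Lemma~\ref{matrix}. Its nonzero entries have rows $(a+b)\cdot r$ and columns $b\cdot s$, with $b\in A$ arbitrary.

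\textbf{(Necessity)} Take a descending sequence. With $b_i=i$ the columns decrease, by \eqref{lex}. So the rows lie in one stage, and hence so do the $r_i$. For each pattern we now choose $b_i$ so that the columns weakly decrease and the rows weakly increase, against Lemma~\ref{matrix}.

In Pattern 1, pass to a subsequence on which $[s_i]$ is strictly decreasing or constant. In the first case take $b_i=-a_i-i$. In the second case $[r_i]$ is strictly increasing, and we take $b_i=i$. In Pattern 2, pass to a subsequence on which all $(a_0-a_i)/2$ lie in $A$, and take these numbers as the $b_i$. Then $b_i$ increases and $a_i+b_i$ decreases. In Pattern 3 take $b_i=0$.

\textbf{(Sufficiency)} Take distinct nonzero entries whose columns $b_i\cdot s_i$ weakly decrease within one stage. Then $[s_i]$ weakly decreases. Any subsequence with distinct triples is descending, so the rows lie in one stage. Suppose that they weakly increase. Since Pattern 1 is excluded, $[r_i]$ and $[s_i]$ are eventually constant. From then on, by \eqref{lex}, $b_i$ weakly increases and $a_i+b_i$ weakly decreases. So $a_i$ weakly decreases. Since Pattern 2 is excluded, $a_i$ is eventually constant, and then so is $b_i$. The remaining triples are distinct and form Pattern 3, a contradiction.
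\end{proof}

\begin{cor}[Discrete]\label{allT}
The strong $\D$-invariant operators on $\T$ are exactly the maps
\[
f\mapsto\theta(f^+)+\sum_{\mu\in\R}e^{\mu x}\sum_{k\ge0}\phi_\mu\big((\D-\mu)^kf^{[\mu]}\big)\frac{x^k}{k!}.
\]
Here $f^+$ and $f^{[\mu]}$ are the components of $f$ in $\T^+$ and in $\T_\mu$, the operator $\theta$ is as in Theorem~\ref{all}, and the $\phi_\mu:\T_\mu\to\C$ are arbitrary strong functionals.
\end{cor}

By Lemma~\ref{matrix}, the values of $\phi_\mu$ on monomials are subject to one condition: they are not all nonzero along any infinite strictly decreasing sequence in a stage.

\begin{proof}
Both summands of $\T^+\oplus P$ are stable under $\D$. The component from $P$ to $\T^+$ vanishes, because $e^{\mu x}x^k$ is killed by a power of $\D-\mu$, which is injective on $\T^+$. The component into $P$ sends $\T_\mu$ into $e^{\mu x}\C[x]$, by Lemma~\ref{sep}. Let $\phi_\mu(f)$ be the coefficient of $e^{\mu x}$ in the image of $f$. By invariance, the coefficient of $e^{\mu x}x^k/k!$ is $\phi_\mu(t^kf)$.

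Conversely, by Lemma~\ref{words} each inner sum is finite and defines a strong map on $\T_\mu$. It commutes with $t$. These maps glue, since $P\subseteq\T(\M_{0,1})$.
\end{proof}

\subsection{Characterization of Regular Operators}

A single level has many discontinuous linear operators which commute with $\D$. A regular operator, however, must act on infinitely many levels at once and still produce a transseries. This forces it to preserve sums. A sequence in $R$ is called summable if the union of its supports is well-ordered and each exponent occurs finitely often.

\begin{lem}[Automatic Continuity]\label{auto}
Let $\Theta$ be a regular map, and fix a sector. There is a map $\psi:R\to R$ such that $(\Theta f)_s=\psi(f_s)$ for all $f$ and all seeds $s$ of the sector. If $\psi$ is additive, then it preserves summable sequences and their sums.
\end{lem}

\begin{proof}
Fix a seed $r$ of the sector, and put $\psi(p)=(\Theta(ph_r))_r$. The first claim follows from $E_{rs}\Theta f=\Theta(f_sh_r)$.

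Take the seeds $s_i$ of \eqref{ladder}. Then $g\cdot s_j\prec g'\cdot s_i$ exactly when $g>g'$, or $g=g'$ and $j<i$. So a sequence $(p_i)_{i\ge1}$ in $R$ is summable if and only if the set $\{g\cdot s_i:g\in\supp p_i\}$ is admissible. This holds if and only if some $f$ has $f_{s_i}=p_i$ for all $i$. Passing from $f$ to $\Theta f$, we see that $\psi$ preserves summability.

If $(p_i)$ is summable, so is the sequence of tails $q_i=\sum_{j\ge i}p_j$. By additivity,
\[
\psi(q_1)-\sum_{j<i}\psi(p_j)=\psi(q_i).
\]
Any given exponent is absent from the right side for large $i$. Hence $\psi(q_1)=\sum_j\psi(p_j)$.
\end{proof}

We can now prove the main theorem.

\begin{thm}[Classification]\label{main}
In either theory, the following are equivalent for an arbitrary map $\Theta:\T^+\to\T^+$.
\begin{enumerate}
\item $\Theta$ is linear, regular and $\D$-invariant.
\item $\Theta$ commutes with every strong $\D$-invariant operator.
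\item $\Theta\in\Lambda^+$.
\end{enumerate}
In the discrete theory the same holds for maps $\Theta:\T\to\T$, with $\Lambda^+$ replaced by
\[
\Lambda=\prod_{\mu\in\R}\C[[\D-\mu]]\times\C((\D^{-1})).
\]
In particular, $\Lambda^+$ and $\Lambda$ are the centers of the algebras in Theorem~\ref{all} and Corollary~\ref{allT}.
\end{thm}

\begin{proof}
\textbf{(3 implies 2)} A strong $\D$-invariant operator preserves types, by Lemma~\ref{sep}. On each type it commutes with the relevant powers of $t$, and hence with series in them.

\textbf{(2 implies 1 and 3)} The derivative, the elementary operators, and the operators $t^a$ on $\T^+$ are strong and $\D$-invariant. So $\Theta$ is regular and $\D$-invariant. Let $r\ne s$ be seeds of one sector, and let $\kappa\in\C$. Apply the commutation of $\Theta$ with $E_{rr}+\kappa E_{rs}$ to $ph_r+qh_s$. This gives $\psi(p+\kappa q)=\psi(p)+\kappa\psi(q)$. The next step uses the linearity of $\Theta$ only through that of the maps $\psi$. So 3 holds, and then $\Theta$ is linear.

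\textbf{(1 implies 3)} Fix a sector $\mu$. Since $\Theta$ commutes with $E_{ss}$, we have $\Theta(qh_s)=\psi(q)h_s$. The map $\psi$ is linear. It commutes with $\D$, which is $\mu+t$ or $t^{-1}$, and so in both theories it commutes with every $t^a$, $a\in A$. Put $p_\mu=\psi(1)$, so that $\psi(t^a)=p_\mu t^a$. A well-ordered set of real numbers is countable, so each $q\in R$ is the sum of a sequence of its terms. By Lemma~\ref{auto}, $\psi(q)=p_\mu q$. An element of $\T^+$ is determined by its coordinates, and this finishes the proof for $\T^+$.

On $\T$, let $\mu$ be finite, let $s$ be a seed of type $\mu$, and write $\pi=E_{e_\mu s}$. It maps $Rh_s$ onto $e^{\mu x}\C[x]$, with kernel $t\C[[t]]h_s$. We have
\[
\pi(p_\mu th_s)=\pi\Theta(th_s)=\Theta\pi(th_s)=\Theta(0)=0,
\]
so $p_\mu\in\C[[t]]$. Next, $\Theta\pi(qh_s)=\pi(p_\mu qh_s)=p_\mu\pi(qh_s)$, so $\Theta$ acts as $p_\mu$ on $e^{\mu x}\C[x]$. Thus $\Theta$ and the element $(p_\mu)$ of $\Lambda$ agree on the range of each of the projections $E_{ss}$ and $E_{e_\mu e_\mu}$. Both commute with these projections, whose common kernel is zero. Hence they are equal.
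\end{proof}

The same argument applies inside the iterated logarithmic algebra. Recall from \cite{L2} that a series $\sum c_a\D^a$ is \emph{Artinian} if it has finitely many terms below any given exponent.

\begin{cor}\label{loeb}
Every linear map of $\mathcal I^+$ into itself which commutes with the $\D^a$, $a\in A$, and with Loeb's elementary operators $E_{\alpha\beta}$, is an Artinian series in $\D$.
\end{cor}

\begin{proof}
Use only the seeds $\ell_1^{\alpha_1}\ell_2^{\alpha_2}\cdots\ne1$ which lie in $\mathcal I$. Their elementary operators are the $E_{\alpha\beta}$, and the coordinates of elements of $\mathcal I^+$ range over the Artinian series. Let $(p_i)$ be a sequence of Artinian series whose least exponents tend to $+\infty$. In $\sum_ip_ih_{(\log x)^i}$, only finitely many exponents of $x$ exceed any given bound, and each power of $x$ is multiplied by a polynomial in $\log x$. So this sum belongs to $\mathcal I^+$. The terms of an Artinian series form such a sequence, and so do its tails. Hence the proof of Lemma~\ref{auto} applies to them, and $\psi(q)=\psi(1)q$ as before.
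\end{proof}

\section{Shift-Invariant Operators}

This section belongs to the discrete theory. Let $Z$ be a nonzero subgroup of $\R$. We consider two sets $\mathcal G$ of operators, each with a subgroup $G$ of $\R^2$:
\[
\mathcal G=\{E^z:z\in Z\},\quad G=Z\times\{0\};\qquad\quad
\mathcal G=\{E^z:z\in Z\}\cup\{\D\},\quad G=Z\times\Z .
\]
In finite type we keep the seeds and elementary operators of Section~\ref{opsec}. The types $+\infty$ and $-\infty$ now form separate sectors. Their seeds are any representatives of the orbits of $G$ which include the monomials $e^{\pm x^2}(\log x)^i$, $i\ge1$. These satisfy \eqref{ladder} by Lemma~\ref{far}, and therefore lie in distinct orbits. In these two sectors, coordinates and elementary operators are defined as before, with $R=\C((t^G))$. Regularity refers to these new elementary operators.

\begin{thm}\label{shift}
A strong operator on $\T$ commutes with $\mathcal G$ if and only if it preserves every type, commutes with $\D$ on each finite type, and on the types $\pm\infty$ has a harmonic matrix with $c_{g\cdot\n,g\cdot\m}=c_{\n\m}$ for all $g\in G$. Moreover, the following are equivalent for an arbitrary map $\Theta:\T\to\T$.
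\begin{enumerate}
\item $\Theta$ is linear and regular, and commutes with $\mathcal G$.
\item $\Theta$ commutes with every strong operator which commutes with $\mathcal G$.
\item $\Theta$ belongs to
\[
\Lambda_{\mathcal G}=\prod_{\mu\in\R}\C[[\D-\mu]]\times\C((t^G))\times\C((t^G)),
\]
where $t^{(z,a)}$ acts as $E^{-z}\D^{-a}$ on $\T_{+\infty}$ and as $E^z\D^{-a}$ on $\T_{-\infty}$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix $z>0$ in $Z$. On a finite type, $E^z$ is a power series in $t$ by \eqref{taylor}. Conversely,
\begin{equation}\label{logE}
t=\frac1z\sum_{k\ge1}\frac{(-1)^{k-1}}{k}\,(e^{-\mu z}E^z-1)^k .
\end{equation}
The first assertion follows from this, Lemma~\ref{sep}, and Property 3 of Theorem~\ref{basis}. In particular the elementary operators commute with $\mathcal G$.

Lemma~\ref{auto} used only \eqref{ladder}, so it holds for the new sectors. The proof of Theorem~\ref{main} now applies with two changes. In a finite sector, $\psi$ preserves sums and commutes with $E^z$, so it commutes with $t$ by \eqref{logE}. In an infinite sector, $\psi$ commutes with every $t^g$, $g\in G$. Supports are still countable, since a well-ordered subset of the lexicographic plane has countably many fibers, each countable.
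\end{proof}

\begin{cor}
Some strong operator on $\T$ commutes with $\D$ and with no nontrivial shift. Some strong operator commutes with every shift and not with $\D$.
\end{cor}

\begin{proof}
For the first, take $E_{rs}$ of Section~\ref{opsec} with $r=e^{x^2}$ and $s=e^{-x^2}$, and apply Lemma~\ref{sep}. For the second, take $G=\R\times\{0\}$ and a seed $s$ of infinite type. Then $E_{ss}$ fixes $h_s$. It kills $\D h_s=h_{(0,-1)\cdot s}$, because $\R^2$ acts freely.
\end{proof}

\subsection{Appendix: Differential-Difference Equations}

\begin{prop}
Let $\Theta=(p_\mu)\in\Lambda_{\mathcal G}$ have no zero component. Then $\Theta y=f$ has a solution for every $f\in\T$. If $f\in\T^+$, exactly one solution lies in $\T^+$. The kernel of $\Theta$ consists of the series supported on the monomials $e^{\mu x}x^k$ with $k$ a nonnegative integer less than the order of $p_\mu$.
\end{prop}

\begin{proof}
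On $\T^+$ each component is a nonzero element of a field, and the inverses glue. On $e^{\mu x}\C[x]$, the component $p_\mu$ is a unit times a power of $t$. So it is surjective there, with the stated kernel.
\end{proof}

For a nonzero finite sum $\sum c_{jk}E^{z_j}\D^k$ with distinct $z_j$, the component $p_\mu$ is the Taylor series at $y=\mu$ of $\sum c_{jk}e^{z_jy}y^k$. The dimension of the kernel is therefore the number of real zeros of this function, counted with multiplicity.

\section{Examples}

Below, $(a)_k=a(a-1)\cdots(a-k+1)$.

\begin{ex}[Hermite and Bessel]
For all real $a$,
\[
\D^ae^{x^2}=e^{x^2}\sum_{k\ge0}\frac{(a)_{2k}}{k!}(2x)^{a-2k},\qquad
\D^ae^{2\sqrt x}=x^{-a/2}e^{2\sqrt x}\sum_{k\ge0}\frac{(a+k-1)_{2k}}{k!\,(-4\sqrt x)^k}.
\]
For nonnegative integers $a$ these are the classical formulas for the Hermite and Bessel polynomials. They extend to all $a$ because, after division by $c^a\w^a$, every coefficient is a polynomial in $a$. We may take both families as harmonic transseries. The second has type $0$, so an elementary operator carries it onto the harmonic logarithms of order $(1)$. By Lemma~\ref{sep}, no strong $\D$-invariant operator does this for the first.
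\end{ex}

\begin{ex}[A Forbidden Matrix]
Let $s_i=(\log x)^i$. The sum $\sum_{i\ge1}\D^iE_{s_is_i}$ satisfies the conditions of Theorem~\ref{all}. It is a strong $\D$-invariant operator which is not regular. The sum $\sum_{i\ge1}\D^{-i}E_{s_is_i}$ makes sense on each level, but shows Pattern 2. It would send the transseries $\sum_i\D^is_i$ to $\sum_i(\log x)^i$.
\end{ex}

\begin{ex}[Forward Difference]
The inverse of $E^1-1$ is $\sum_{k\ge1}E^{-k}$ on $\T_{+\infty}$, and $-\sum_{k\ge0}E^k$ on $\T_{-\infty}$. On $\T^+\cap\T_0$ it is the Euler--Maclaurin series $\sum_{k\ge0}B_k\D^{k-1}/k!$. These three classical methods of summation are components of one operator on $\T^+$. For instance,
\[
y=\sum_{k\ge1}e^{(x-k)^2}+\Big(\log x-\frac1{2x}-\frac1{12x^2}+\cdots\Big)-\sum_{k\ge0}e^{-(x+k)^2}
\]
is the only solution in $\T^+$ of $y(x+1)-y(x)=e^{x^2}+1/x+e^{-x^2}$.
\end{ex}

Proposition~\ref{blocks} and Lemma~\ref{far} were proved by induction on the number of nested exponentials. That induction is not available in larger fields.

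\begin{prob}
Does Theorem~\ref{main} hold, with the same ring $\Lambda$, for the surreal numbers with the derivation of Berarducci and Mantova \cite{BeM}?
\end{prob}

\end{document}
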